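\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}\setlist{nosep}
\usepackage[breaklinks,unicode]{hyperref}

\newcommand*{\R}{\mathbf{R}}
\newcommand*{\Z}{\mathbf{Z}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\ssm}{\smallsetminus}
\DeclareMathOperator{\dist}{\mathsf{d}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\qfrk}{qf.rk}
\DeclareMathOperator{\hull}{hull}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the coarse obstruction to cocompact cubulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

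\begin{document}

\begin{abstract}
Munro and Petyt showed that a finitely generated group with a richly branching flat of top dimension has no coarse median, and so is not virtually cocompactly cubulated. We give a short proof of their theorem that needs no structure theory for quasiflats or for median metric spaces. It studies real-valued median morphisms on the asymptotic cone by means of Rademacher's theorem and the Brouwer degree.
\end{abstract}

\maketitle

\section{Introduction}

A group that acts properly and cocompactly on a CAT(0) cube complex inherits a ternary operator from the median of the complex. Bowditch's \emph{coarse medians} \cite{bowditch:coarse} axiomatise the large-scale behaviour of that operator. Having a coarse median is a quasiisometry invariant, so a group without one is not even quasiisometric to a CAT(0) cube complex.

In an $n$--dimensional CAT(0) cube complex, only $n$ directions are available for half-flats to branch off an $n$--flat. Munro and Petyt \cite{munropetyt} turned this into a coarse obstruction. An \emph{$n$--dimensional richly branching flat}, or \emph{$n$--RBF}, is a copy of $\R^n$ with half-flats attached along coarsely dense families of hyperplanes in $n+1$ directions (Definition~\ref{def:rbf}). Write $\qfrk X$ for the supremum of those $k$ for which $\R^k$ quasiisometrically embeds in $X$. Our purpose is to give a simpler proof of their main theorem.

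\begin{mthm}[Munro--Petyt] \label{mthm:group}
Suppose that $G$ is a finitely generated group, that $\qfrk G\le n$, and that some $n$--RBF quasiisometrically embeds in $G$. Then $G$ admits no coarse median. In particular, no finite-index subgroup of $G$ is cocompactly cubulated.
\end{mthm}

Coarse medians of infinite rank are covered by this statement. We also recover the version for metric spaces, \cite[Thm~4.3]{munropetyt}.

\begin{mthm}[Munro--Petyt] \label{mthm:space}
If a metric space $X$ has a coarse median of rank at most $n$, then no $n$--RBF quasiisometrically embeds in $X$.
\end{mthm}

These results generalise an obstruction found by Haettel for symmetric spaces and buildings \cite{haettel}. They have been applied to tubular groups and to free-by-cyclic groups \cite{munropetyt,bggh}.

The original proof rests on a substantial amount of theory. The asymptotic cone is remetrised as a median metric space \cite[Thm~6.9]{bowditch:large}, and its rank is compared with its separation dimension \cite{haettel}. Top-dimensional bilipschitz flats in it are decomposed into panels \cite[Lem.~5.2]{bowditch:quasiflats}, and the contradiction is reached in a tangent cone of the asymptotic cone. Further results from \cite[\S9]{bowditch:quasiflats} relate the rank to $\qfrk G$. The recent work of Bader--Bensaid--Petyt on branching quasiflats \cite{bbp} likewise takes Bowditch's description of top-dimensional flats as an input.

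We use none of these results. Our inputs are three basic facts about median algebras and some classical analysis, all recalled in Section~\ref{sec:prelims}. Both theorems come from the following statement about the asymptotic cone. Say that a map $f\colon\R^n\to M$ \emph{branches along} an affine hyperplane $H$ if there is a Lipschitz map $g\colon H\times[0,\infty)\to M$ such that $g(x,0)=f(x)$, and $g(x,\tau)\notin f(\R^n)$ whenever $\tau>0$.

\begin{mthm} \label{mthm:branching}
Let $M$ be a median algebra of rank at most $n$, with a metric for which the median is Lipschitz. For every Lipschitz injection $f\colon\R^n\to M$ there is a point $p\in\R^n$ such that $f$ branches along at most $n$ hyperplanes through $p$.
\end{mthm}

The idea is to look at $M$ only through median morphisms $M\to\R$. Some $n$ of these give a map $\pi\colon M\to\R^n$ such that $\pi f$ has invertible derivative at some point $p$. The rank leaves no room for another independent direction, so near $\pi f(p)$ everything outside the flat is collapsed by $\pi$ into countably many hyperplanes, each parallel to a coordinate hyperplane. If a half-flat were attached in any other direction, then a degree count would force its image to have interior there.

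\medskip

Several ingredients have precedents. Passing to the asymptotic cone and choosing a point of differentiability is the strategy of \cite{munropetyt}, as is obtaining a quasiflat as a limit of translated boxes. The product structure of coarse cubes, which Proposition~\ref{prop:rank} exploits through an explicit identity, appears in \cite{bowditch:quasiflats,nwz}. Lemma~\ref{lem:separate} is a Urysohn-type substitute for the known embeddings of finite-rank intervals in Euclidean space \cite{bowditch:embedding,fioravanti}; see also \cite{megrelishvili} for the relation between rank and real-valued morphisms. Lemma~\ref{lem:chart} is a Lipschitz analogue of N\"obeling's projection theorem \cite{nobeling}. Homological arguments about top-dimensional flats go back at least to \cite{kleinerleeb}, though here the degree is only ever taken in $\R^n$.

\section{Preliminaries} \label{sec:prelims}

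\subsection{Medians}

A \emph{median algebra} is a set $M$ with a symmetric ternary operator $\mu$ such that $\mu(a,a,x)=a$ and $\mu(a,b,\mu(x,y,z))=\mu(\mu(a,b,x),\mu(a,b,y),z)$. A \emph{morphism} is a map that preserves $\mu$. We give $\R$ and $\{0,1\}$ the median that selects the middle value. The \emph{rank} $\rk M$ is the supremum of those $k$ for which $\{0,1\}^k$ is isomorphic to a subalgebra of $M$.

Set $J(A)=\{\mu(a,a',x):a,a'\in A,\ x\in M\}$. A subset $A$ is \emph{convex} if $J(A)=A$, and $\hull A$ denotes the smallest convex set containing $A$. A \emph{wall} is a partition of $M$ into two nonempty convex sets, its \emph{halfspaces}. Two walls \emph{cross} if each halfspace of one meets each halfspace of the other. We use the following standard facts.
\begin{enumerate}[label=(M\arabic*)]
\item \label{m:separate} Any two disjoint nonempty convex sets are separated by a wall \cite[Thm~2.7]{roller}.
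\item \label{m:rank} $\rk M$ is the supremal size of a set of pairwise crossing walls \cite[Prop.~6.2]{bowditch:coarse}.
\item \label{m:hull} If $\rk M\le n$, then $\hull A=J^n(A)$ for all $A\subset M$ \cite[\S6]{bowditch:coarse}, \cite[Prop.~8.2.3]{bowditch:book}.
\end{enumerate}
The indicator function of a halfspace is a morphism to $\{0,1\}$. By \ref{m:separate}, an identity that holds in $\{0,1\}$ therefore holds in every median algebra.

By a \emph{Lipschitz median algebra} we mean a median algebra with a metric for which $\mu$ is Lipschitz.

\subsection{Coarse medians}

\begin{definition}[Coarse median]
A ternary operator $\mu$ on a metric space $X$ is a \emph{coarse median} if it is coarsely Lipschitz and there are constants $h_k$ with the following property. For every $A\subset X$ with $|A|\le k$, there are a finite median algebra $\Pi$, a map $\iota\colon\Pi\to X$ that preserves $\mu$ up to error $h_k$, and points $\bar a\in\Pi$ with $\dist(\iota\bar a,a)\le h_k$ for all $a\in A$. We write $\rk\mu\le n$ if, for some choice of the constants, one can always take $\rk\Pi\le n$.
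\end{definition}

Let $T$ be an expression built from finitely many variables by applying $\mu$. It defines a coarsely Lipschitz map on tuples $x$ of points of $X$. If $\Pi$ approximates the entries of $x$ as in the definition, then induction on the length of $T$ gives
\begin{equation} \label{eq:transfer}
\dist\big(T(x),\,\iota T(\bar x)\big)\le C_T,
\end{equation}
where $C_T$ does not depend on $x$. Thus \emph{each identity of median algebras holds in $X$ up to a bounded error}.

Fix a non-principal ultrafilter $\omega$ on $\mathbf N$. We write $\hat X$ for the asymptotic cone $\lim_\omega(X,\frac1m\dist)$, taken with a fixed basepoint. Its points are represented by sequences $(x_m)$ with $\dist(x_m,x_1)=O(m)$, and its metric is $\lim_\omega\frac1m\dist(x_m,y_m)$. Bounded errors vanish in the limit, so applying $\mu$ termwise makes $\hat X$ a Lipschitz median algebra.

\subsection{Maps to Euclidean space}

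A Lipschitz map between Euclidean spaces is differentiable almost everywhere, by Rademacher's theorem. If the dimensions agree, then by the area formula the measure of the image of a ball is at most the integral of the absolute Jacobian over it. See \cite[Ch.~3]{evansgariepy}.

Let $E$ be an oriented closed $n$--ball and let $\pi\colon E\to\R^n$ be continuous. The Brouwer degree $\deg(\pi,E,w)$ is defined for $w\notin\pi(\partial E)$. It is locally constant in $w$, it vanishes if $w\notin\pi(E)$, and it is invariant under homotopies that keep the image of $\partial E$ away from $w$. It also satisfies \emph{excision}: $E$ can be replaced by any smaller ball whose interior contains $\pi^{-1}(w)$. See \cite[Ch.~1]{deimling}.

\section{Dimension bounds}

In this section we show that the hypotheses of Theorems~\ref{mthm:group} and~\ref{mthm:space} each bound the rank of the asymptotic cone.

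\begin{proposition} \label{prop:rank}
If $(X,\mu)$ is a coarse median space, then $\rk\hat X\le\rk\mu$. If $X$ is a finitely generated group with a word metric, then also $\rk\hat X\le\qfrk X$.
\end{proposition}

\begin{proof}
Let $k\ge1$ and take variables $t,a_0,\dots,a_k$. Write $x\vee y=\mu(t,x,y)$, bracketing longer joins from the left. For $1\le i\le k$, consider the expressions
\[
b_i=\bigvee_{j\ne i}a_j,\qquad c=\bigvee_{j=0}^ka_j,\qquad \rho_i(x)=\mu(b_i,c,x),\qquad \Phi(x_1,\dots,x_k)=\bigvee_{j=1}^k\mu(a_0,a_j,x_j).
\]
When evaluating them in $\{0,1\}$ we may assume by symmetry that $t=1$, so that $\vee$ is the maximum. We find that, in $\{0,1\}$,
\begin{equation} \label{eq:active}
b_i\ne c\quad\iff\quad a_i=t\ \text{ and }\ a_j\ne t\text{ for all }j\in\{0,\dots,k\}\ssm\{i\}.
\end{equation}
In that case $\Phi(x_1,\dots,x_k)=x_i$, and in every other case $\rho_i$ is constant. Hence the following are identities of median algebras:
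\begin{equation} \label{eq:identities}
\rho_i(b_i)=b_i,\qquad\rho_i(c)=c,\qquad\rho_i\rho_i(x)=\rho_i(x),\qquad\rho_i\Phi(x_1,\dots,x_k)=\rho_i(x_i).
\end{equation}

Suppose that $\hat X$ contains a subalgebra $\{0,1\}^k$. Taking $a_0=(0,\dots,0)$, $t=(1,\dots,1)$, and $a_1,\dots,a_k$ the standard basis vectors, we get $b_i\ne c$ for all $i$. By passing to terms of representing sequences, we can therefore choose $t,a_0,\dots,a_k$ in $X$ so that all the distances $\dist(b_i,c)$ are as large as we wish.

Once these distances are large, \eqref{eq:transfer} shows that $b_i\ne c$ also holds in any algebra $\Pi$ approximating $\{t,a_0,\dots,a_k\}$. Choose a wall of $\Pi$ separating $b_i$ from $c$. By \eqref{eq:active}, it has $\bar t$ and $\bar a_i$ on one side and all other $\bar a_j$ on the other. The $i^\mathrm{th}$ and $j^\mathrm{th}$ of these walls cross, as witnessed by $\bar t,\bar a_i,\bar a_j,\bar a_0$. Thus $\rk\Pi\ge k$, which proves the first statement.

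Now let $X$ be a finitely generated group. Distinct points are at distance at least 1, so coarsely Lipschitz maps on $X$ are Lipschitz. There is thus a constant $C\ge1$, independent of $t,a_0,\dots,a_k$, such that $\rho_i$ and $\Phi$ are $C$--Lipschitz in each variable and \eqref{eq:identities} holds up to error $C$.

Make $\rho_i(X)$ into a graph $\Gamma_i$, with metric $\dist_i$, by joining points at distance at most $C$. The map $\rho_i$ sends neighbours in $X$ to equal or adjacent vertices, and it moves each vertex of $\Gamma_i$ by at most one edge. Hence $\Gamma_i$ is connected, and on its vertices we have
\[
\dist_i-2\,\le\,\dist\,\le\,C\dist_i.
\]
It has vertices within $C$ of $b_i$ and of $c$. Given $r$, we can therefore arrange that each $\Gamma_i$ contains a geodesic $\gamma_i\colon\{-r,\dots,r\}\to\Gamma_i$. Define
\[
F_r\colon\{-r,\dots,r\}^k\to X,\qquad F_r(s)=\Phi\big(\gamma_1(s_1),\dots,\gamma_k(s_k)\big).
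\]
This is $C^2$--Lipschitz for the $\ell^1$--metric. By \eqref{eq:identities}, the point $\rho_iF_r(s)$ is within $2C$ of $\gamma_i(s_i)$, so for every $i$ we have
\[
|s_i-s_i'|-2\,\le\,\dist\big(\gamma_i(s_i),\gamma_i(s'_i)\big)\,\le\,C\dist\big(F_r(s),F_r(s')\big)+4C.
\]
The $F_r$ are thus quasiisometric embeddings with uniform constants. Translate them so that $F_r(0)$ is the identity element. As balls in $X$ are finite, a subsequence converges pointwise to a quasiisometric embedding $\Z^k\to X$. Hence $\qfrk X\ge k$.
\end{proof}

\section{Height functions}

Throughout this section, $M$ is a Lipschitz median algebra of rank at most $n$.

\begin{definition}[Height function]
A \emph{height function} is a morphism $\phi\colon M\to\R$ such that $|\phi(x)-\phi(y)|$ is at most the length of every path from $x$ to $y$.
\end{definition}

The preimage of a half-line under $\phi$ is convex, and so is its complement. Moreover, if $f$ is a Lipschitz map from a geodesic space to $M$, then $\phi f$ is Lipschitz. We first show that height functions are plentiful.

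\begin{lemma} \label{lem:separate}
For any distinct $a,b\in M$ there is a height function $\phi$ with $\phi(a)\ne\phi(b)$.
\end{lemma}

\begin{proof}
Write $N_r(A)$ for the union of the closed $r$--balls centred in $A$. Let $\mu$ be $K$--Lipschitz in each variable, with $K\ge1$, and set $L=(2K)^n$. If $A$ is convex, then $J(N_r(A))\subset N_{2Kr}(A)$, so \ref{m:hull} gives
\begin{equation} \label{eq:hull}
\hull N_r(A)\subset N_{Lr}(A).
\end{equation}

Fix $m\ge1$ and let $\eps=\frac{\dist(a,b)}{2L^2m}$. Define $A_0=\{a\}$ and $A_{i+1}=\hull N_{L\eps}(A_i)$. By \eqref{eq:hull}, we have $A_m\subset N_{mL^2\eps}(a)$, so $b\notin A_m$. We choose halfspaces $U_m\subset\dots\subset U_1$ such that
\[
b\in U_m,\qquad U_i\cap A_i=\varnothing,\qquad N_\eps(U_{i+1})\subset U_i.
\]
The halfspace $U_m$ is given by \ref{m:separate}. Once $U_{i+1}$ is chosen, it misses $N_{L\eps}(A_i)$, so $\hull N_\eps(U_{i+1})$ misses $A_i$ by \eqref{eq:hull}. Another application of \ref{m:separate} gives $U_i$.

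Set $\phi_m(x)=\eps\,|\{i:x\in U_i\}|$. Since the $U_i$ are nested halfspaces, $\phi_m$ is a morphism. It takes its least value $0$ at $a$ and its greatest value $\frac{\dist(a,b)}{2L^2}$ at $b$. It changes by at most $\eps$ between points at distance at most $\eps$, and hence by at most $\ell+\eps$ along a path of length $\ell$. The pointwise limit $\phi=\lim_\omega\phi_m$ is the desired height function.
\end{proof}

Next, height functions provide first-order coordinates at some point of any flat.

\begin{lemma} \label{lem:chart}
If $f\colon\R^n\to M$ is a Lipschitz injection, then there are height functions $\phi_1,\dots,\phi_n$ such that $(\phi_1f,\dots,\phi_nf)$ has an invertible derivative at some point.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:separate}, the functions $\phi f$ separate the points of the closed unit ball $D\subset\R^n$. The Stone--Weierstrass theorem thus provides a map $\Psi=(\phi_1f,\dots,\phi_Nf)$ and a polynomial map $P\colon\R^N\to\R^n$ with $|P\Psi(x)-x|\le\frac12$ on $D$. If $|w|\le\frac12$, then the self-map $x\mapsto w+x-P\Psi(x)$ of $D$ has a fixed point, so $w\in P\Psi(D)$. By the area formula, the Jacobian of $P\Psi$ is nonzero on a set of positive measure. By Rademacher's theorem, $\Psi$ is differentiable at some point $p$ of that set. The chain rule shows that $d\Psi_p$ has rank $n$, so some $n$ of the $\phi_if$ have independent derivatives at $p$.
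\end{proof}

The last lemma is the only place where we need the exact bound on the rank. Local extrema are not required to be strict.

\begin{lemma} \label{lem:fibre}
Let $Y$ be a geodesic space, let $f\colon Y\to M$ be Lipschitz, and let $\pi\colon Y\to\R^n$ have coordinates $\pi_i=\phi_if$, where the $\phi_i$ are height functions. Suppose that $f(x)\ne f(y)$, but that $\pi(x)=\pi(y)=w$ for some $w$ in the interior of $\pi(Y)$. If no $\pi_i$ has a local extremum at $x$, then some $\pi_i$ is constant on a neighbourhood of $y$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:separate} gives a height function $\psi$ with $\psi f(x)<0<\psi f(y)$, after changing sign and adding a constant. Let $V=\{\psi>0\}$. Then $f^{-1}(V)$ contains a neighbourhood of $y$ and misses a neighbourhood of $x$.

Suppose that no $\pi_i$ is constant near $y$. For each $i$, choose $y_i\in f^{-1}(V)$ with $\pi_i(y_i)\ne w_i$, and let $U_i$ be whichever of $\{\phi_i>w_i\}$ and $\{\phi_i<w_i\}$ contains $f(y_i)$. As $x$ is not a local extremum of $\pi_i$, there is a point $x_i$ near $x$ with $f(x_i)\in U_i\ssm V$. The images of $x,x_i,y,y_i$ show that the walls defined by $U_i$ and $V$ cross. The walls defined by the $U_i$ also cross one another, because $w$ is interior to $\pi(Y)$. This gives $n+1$ pairwise crossing walls, contrary to \ref{m:rank}.
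\end{proof}

\section{Richly branching flats}

We now prove Theorem~\ref{mthm:branching}, and then apply it to the asymptotic cone.

\begin{proof}[Proof of Theorem~\ref{mthm:branching}]
Write $B=\R^n$ for the domain of $f$, and let $\pi=(\phi_1f,\dots,\phi_nf)$ and $p$ be given by Lemma~\ref{lem:chart}. After changing coordinates affinely on $B$ and adding constants to the $\phi_i$, we have $p=0$ and
\[
\pi(x)=x+o(|x|)\qquad\text{as }x\to0\text{ in }B.
\]
Suppose that $f$ branches along a hyperplane $H\ni0$. We shall show that $H$ is one of the $n$ coordinate hyperplanes. If it is not, then it meets some open orthant $O\subset\R^n$, and we can pick $u^+,u^-\in O$ lying strictly on opposite sides of $H$.

Let $Y$ be the geodesic space obtained by attaching $H\times[0,\infty)$ to $B$ along $H$. Since $f$ branches along $H$, it extends to a Lipschitz map $Y\to M$ with $f(x)\ne f(y)$ whenever $x\in B$ and $y\in Y\ssm\{x\}$. This also extends $\pi$ to $Y$.

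Choose a closed ball $D\subset B$ about $0$, of radius $r$, on which $|\pi(x)-x|\le\frac12|x|$. The straight-line homotopy to the identity shows that
\begin{equation} \label{eq:degree}
\deg(\pi,D,w)=1\qquad\text{whenever }|w|<\tfrac r2.
\end{equation}
In particular, all such $w$ lie in the interior of $\pi(D)$. Let $D^+$ be the closed half of $D$ on the same side of $H$ as $u^+$. Let $E$ be the union of $D^+$ with the closed half-ball of radius $r$ about $0$ in $H\times[0,\infty)$. This is a closed $n$--ball with $0\notin\partial E$, and we orient it to agree with $D$ on $D^+$.

\medskip\noindent\textbf{Claim 1:} \emph{For some $\delta\in(0,\frac r2)$, the degree $\deg(\pi,E,w)$ is defined and constant on $W=\{w\in O:|w|<\delta\}$.}

No $\pi_i$ has a local extremum at $0$. By Lemma~\ref{lem:fibre}, each point of $\partial E\cap\pi^{-1}(0)$ thus has an open neighbourhood on which some $\pi_i$ vanishes. The images of these neighbourhoods miss $O$. The rest of $\partial E$ is compact, and $\pi$ is nonzero there, so $|\pi|\ge\delta$ there for some $\delta\in(0,\frac r2)$. Hence the convex set $W$ misses $\pi(\partial E)$, proving the claim.

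\medskip

Call $w\in\R^n$ \emph{generic} if, for each $i$, its coordinate $w_i$ is not a value taken by $\pi_i\colon Y\to\R$ at a local extremum. There are only countably many such values, because each is the maximum or minimum of $\pi_i$ on a member of a fixed countable base for $Y$. Generic points are therefore dense.

\medskip\noindent\textbf{Claim 2:} \emph{A generic point $w$ with $|w|<\frac r2$ has exactly one preimage in $Y$, and that preimage lies in $D$.}

By \eqref{eq:degree} there is a preimage $x\in D$, and by genericity no $\pi_i$ has a local extremum at $x$. If $y$ were another preimage, then Lemma~\ref{lem:fibre} would make some $\pi_i$ constant near $y$. It would then have a local extremum at $y$, contradicting genericity. This proves the claim.

\medskip

For $s\to0^+$, choose generic points $w^\pm=su^\pm+o(s)$, and let $x^\pm\in D$ be their preimages. We have $|x^\pm|\le2|w^\pm|$ by the choice of $D$, and so $x^\pm=su^\pm+o(s)$ as well. Once $s$ is small, both $w^+$ and $w^-$ lie in $W$, the point $x^+$ lies in the interior of $D^+$, and $x^-\notin E$. Claim~2, excision, and \eqref{eq:degree} now give
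\[
\deg(\pi,E,w^+)=\deg(\pi,D^+,w^+)=\deg(\pi,D,w^+)=1,\qquad\deg(\pi,E,w^-)=0.
\]
This contradicts Claim~1.
\end{proof}

\begin{definition}[RBF, {\cite[Def.~4.2]{munropetyt}}] \label{def:rbf}
Let $n\ge2$. Take pairwise linearly independent vectors $v_0,\dots,v_n$ in $B=\R^n$ and coarsely dense subsets $P_0,\dots,P_n$ of $\R$. For each $i$ and each $s\in P_i$, attach a half-flat $H\times[0,\infty)$ to $B$ along the hyperplane $H=sv_i+v_i^\bot$. The resulting space, with its path metric, is an \emph{$n$--RBF}.
\end{definition}

\begin{proof}[Proof of Theorems~\ref{mthm:group} and~\ref{mthm:space}]
Let $X$ be a coarse median space, and suppose either that its coarse median has rank at most $n$, or that $X$ is a finitely generated group with $\qfrk X\le n$. By Proposition~\ref{prop:rank}, $\hat X$ is a Lipschitz median algebra of rank at most $n$.

Suppose that $q\colon R\to X$ is a quasiisometric embedding of an $n$--RBF. The map $f\colon B\to\hat X$ given by $f(x)=(q(mx))_m$ is a bilipschitz embedding. We check that it branches along $H=sv_i+v_i^\bot$ for every $i$ and every $s\in\R$. Choose $s_m\in P_i$ with $|s_m-ms|$ bounded. For $z\in v_i^\bot$ and $\tau\ge0$, let $y_m$ be the point $(s_mv_i+mz,\,m\tau)$ of the half-flat attached along $s_mv_i+v_i^\bot$, and set
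\[
g(sv_i+z,\tau)=(q(y_m))_m.
\]
The map $g\colon H\times[0,\infty)\to\hat X$ is Lipschitz, and it agrees with $f$ when $\tau=0$. Since $\dist(y_m,B)=m\tau$ and $q$ is a quasiisometric embedding, it avoids $f(B)$ when $\tau>0$.

Thus $f$ branches along the $n+1$ distinct hyperplanes $p+v_0^\bot,\dots,p+v_n^\bot$ through every point $p\in B$. This contradicts Theorem~\ref{mthm:branching}.

Finally, if a finite-index subgroup of $G$ is cocompactly cubulated, then $G$ is quasiisometric to the vertex set of a CAT(0) cube complex. Pulling back the median of the complex gives a coarse median on $G$, so the last assertion of Theorem~\ref{mthm:group} follows.
\end{proof}

\end{document}
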